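\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{\mathrm{Prob}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\proofof}[1]{\medskip\noindent{\it Proof of #1:}\ }

\begin{document}
\title{Sharp estimates for the diameter of a long range percolation graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the diameter of the random graph on $\{0,1,\ldots,N\}^d$ in which lattice neighbors are always adjacent and any other two nodes $x,y$ are adjacent with probability $1-\exp(-\beta/\|x-y\|^s)$. For $s=d$ only the leading order of the diameter was known. We determine it within an additive constant for every $\beta$. Outside one sequence of values of $\beta$, we show that with high probability it equals one of two explicit consecutive integers. For $d<s<2d$ the diameter was known to be $(\log N)^{\Delta+o(1)}$, where $\Delta=1/\log_2(2d/s)$. We prove that for every $\beta$ it is asymptotic to a deterministic function of exact order $(\log N)^{\Delta}$, and that the distance between two given far apart nodes has the same asymptotics. This proves a conjecture of Benjamini and Berger and answers a question of Biskup and Krieger. For $s=2d$ the growth exponent was known to be of order $1/\log\beta$ for large $\beta$. We show that it is $d\log 4/(\log\beta+O(\log\log\beta))$.
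\end{abstract}

\section{Introduction}

In long range percolation, two nodes of a lattice at distance $r$ are joined by an edge with probability about $\beta/r^s$. When all nearest neighbor edges are present the graph is connected, and one asks how much the long edges shorten it. Benjamini and Berger \cite{BB} raised this question in dimension one, with small world networks in mind. For $s<d$ the diameter is bounded, by the work of Benjamini, Kesten, Peres and Schramm \cite{BKPS}. Coppersmith, Gamarnik and Sviridenko \cite{CGS} treated the cube $\{0,\ldots,N\}^d$ for $s\ge d$. Their main theorem gives the order $\log N/\log\log N$ when $s=d$, and a polylogarithmic upper bound when $d<s<2d$. It also gives an upper bound $N^{\eta}$ with $\eta<1$ when $s=2d$, and polynomial lower bounds when $s>2d$ or $d=1,s=2,\beta<1$.

Each of these statements has since been improved. For $s>2d$, Berger \cite{Be} proved that distances are linear. For $s=2d$, Ding and Sly \cite{DS} in dimension one, and B\"aumler \cite{Ba1} in all dimensions, showed that the diameter has order $N^{\theta(\beta)}$. Ding, Fan and Huang \cite{DFH} constructed the scaling limit of the metric. The exponent is not known. B\"aumler proved that $c/\log\beta\le\theta(\beta)\le C/\log\beta$ for $\beta\geq 2$ \cite{Ba1}, and that $\theta(\beta)=1-\beta+o(\beta)$ as $\beta\to0$ when $d=1$ \cite{Ba2}.

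For $d<s<2d$, Biskup showed that typical distances \cite{Bi1} and the diameter \cite{Bi2} are $(\log N)^{\Delta+o(1)}$, where $\Delta=1/\log_2(2d/s)$. Biskup and Lin \cite{BL} proved that typical distances have order $(\log N)^\Delta$. Biskup and Krieger \cite{BK} found their asymptotics on $\Z^d$ for all but countably many $\beta$. These results do not control exceptional nodes, and \cite[Section 2.2]{BK} asks whether such nodes change the behavior of the diameter. For $d=1$ it was already conjectured in \cite{BB} that the diameter has the exact order of a power of $\log N$. Finally, for $s=d$, Wu \cite{Wu} proved that the diameter is $(d+o(1))\log N/\log\log N$ and posed the problem of going beyond the leading order.

In this work we sharpen the known results in all three regimes $s=2d$, $d<s<2d$ and $s=d$. For $s=2d$ we prove that $\theta(\beta)\log\beta\to d\log4$. For $d<s<2d$ we obtain the asymptotics of the diameter and of the distance between two given nodes, with no exceptional $\beta$. For $s=d$ we show that, outside one sequence of values of $\beta$, the diameter is concentrated on two explicit integers, as is known for sufficiently dense Erd\H{o}s--R\'enyi graphs \cite{Bo}. The formula contains a fractional term which is caused by the corners of the cube.

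We use several ideas from these papers. Joining two subcubes by one edge and recursing goes back to \cite{BB,CGS,Bi1}. The subadditive limit along doubly exponential scales, including the use of two unequal subcubes, is from \cite{BL}. Bounding the expected volume of a ball by cutting a path at its longest edge is due to Trapman \cite{Tr}; see also \cite{Bi2}. For $s=d$ we adapt the count of isolated nodes in \cite{CGS} and the layer by layer growth estimate in \cite{Wu}. The main new steps are Lemmas \ref{vol}, \ref{iter}, \ref{kappa}, \ref{walks} and \ref{connect}.

\section{Model and the main result}

Let $\|x\|=\sum_i|x_i|$ and $[N]_d=\{0,\ldots,N\}^d$, and fix $\beta,s>0$. In the random graph $G$ on $\Z^d$, distinct nodes $x,y$ are joined independently with probability $p(x-y)$. Here $p(z)=1$ if $\|z\|=1$, $p(z)=1-\exp(-\beta/\|z\|^s)$ if $\|z\|\geq2$, and $p(0)=0$. The length of the edge $(x,y)$ is $\|x-y\|$. We write $P(x,y)$ for the graph distance in $G$ and $P_Q(x,y)$ for the distance in the subgraph induced by a set $Q$. The diameter of $Q$ always refers to $P_Q$. The graph induced by $[N]_d$ is $G(N)$ and its diameter is $D(N)$. This is the model of \cite{CGS}.

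For $d<s<2d$ put $\gamma=s/(2d)$ and $\Delta=1/\log_2(1/\gamma)>1$. For $s=d$ put
\[
b=\frac{2^d\beta}{(d-1)!},\qquad \xi=\xi(N)=\frac{d\log N}{\log\log N+\log b}.
\]
Let $\omega_j(r)$ be the number of $z\in\Z^d$ with $\|z\|\le r$ and $z_1,\ldots,z_j\ge0$. Let $\rho$ be the least integer $r\ge0$ such that
\[
b\,\omega_j(r)>2^j(d-j)\quad\mbox{for all } j=0,\ldots,d,
\]
and define $\rho'$ in the same way with $\ge$ in place of $>$.

\begin{theorem}\label{main}
The following hold in every dimension $d\ge1$.
\begin{enumerate}
\item Let $s=2d$. There is $\beta_0=\beta_0(d)$ such that for $\beta\ge\beta_0$ we have $\lim_{N\to\infty}\pr\{N^{\eta_1}\le D(N)\le N^{\eta_2}\}=1$, where
\[
\eta_1=\frac{d\log4}{\log\beta+5\log\log\beta},\qquad \eta_2=\frac{d\log4}{\log\beta-5\log\log\beta}.
\]
\item Let $d<s<2d$ and $\beta>0$. There is an increasing convex function $L:(0,\infty)\to(0,\infty)$ with $L(\gamma u)=L(u)/2$, and hence $L(u)=\Theta(u^\Delta)$, such that
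\[
\frac{D(N)}{L(\log_2N)}\to1\quad(N\to\infty),\qquad \frac{P(0,x)}{L(\log_2\|x\|)}\to1\quad(\|x\|\to\infty)
\]
in probability.
\item Let $s=d$ and $\beta>0$. For every $\epsilon>0$,
\[
\lim_{N\to\infty}\pr\Big\{\big\lceil\xi+2\rho'+3-2^{1-d}-\epsilon\big\rceil\le D(N)\le\big\lceil\xi+2\rho+3-2^{1-d}+\epsilon\big\rceil\Big\}=1.
\]
\end{enumerate}
\end{theorem}

We always have $\rho'\le\rho\le\rho'+1$. Moreover $\rho'=\rho$ unless $\beta$ belongs to a certain sequence decreasing to zero. When $\rho'=\rho$, Part 3 leaves two consecutive values for $D(N)$, and only one if $\xi-2^{1-d}$ stays away from the integers. For example, if $d=s=1$ and $\beta>1/2$, then with high probability
\[
D(N)=\Big\lceil\frac{\log N}{\log(2\beta\log N)}+2+o(1)\Big\rceil .
\]

The exponent $\theta(\beta)$ of \cite{Ba1} is defined for a slightly different kernel. For $\|x-y\|_\infty\ge2$ its edge probabilities lie between ours with parameters $\beta/C$ and $C\beta$, where $C=C(d)$. The remaining edges change distances by a factor of at most $d$. Part 1 and monotone coupling therefore give $\theta(\beta)=d\log4/(\log\beta+O(\log\log\beta))$.

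Throughout, $c$ and $C$ are positive constants which may change from line to line, and $\log$ is the natural logarithm. An event holds with high probability if its probability tends to one. For an integer $t\ge0$, a {\it $t$-cube} is a set $2^tz+\{0,\ldots,2^t-1\}^d$ with $z\in\Z^d$. We write $B_k=\{x:P(0,x)\le k\}$ and $V(k)=E|B_k|$. When we {\it reveal} a ball of radius $k$, we examine only the pairs with an endpoint in the ball of radius $k-1$. All other pairs keep their original law.

The proofs rely on four standard facts.
\begin{itemize}
\item {\it The BK inequality} \cite{vBK}. The probability that several increasing events are witnessed by disjoint finite sets of edges is at most the product of their probabilities.
\item {\it Chernoff's bound} \cite[Chapter 2]{JLR}. Let $S$ be a sum of independent $[0,1]$-valued variables. Then $e^{-(1-u+u\log u)E[S]}$ bounds $\pr\{S\le uE[S]\}$ for $0<u\le1$, and bounds $\pr\{S\ge uE[S]\}$ for $u\ge1$.
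\item {\it Janson's inequality} \cite[Chapter 2]{JLR}. Consider a finite family of sets of independently present edges, and let $\mu$ be the expected number of sets that are entirely present. Let $\bar\Delta$ be the sum, over ordered pairs of intersecting sets (equal ones included), of the probability that both are present. Then no set is present with probability at most $\exp(-\mu^2/(2\bar\Delta))$.
\item {\it R\'enyi's record theorem} \cite{Re}. In an i.i.d.\ sequence, with ties broken by independent uniform labels, the events that the $j$-th term is the largest of the first $j$ terms are independent and have probabilities $1/j$.
\end{itemize}

\section{Case $s=2d$}

Two balls of volume $v$ at distance $r$ are likely to be joined when $\beta v^2\gg r^{2d}$. This suggests $V(2k)\approx\sqrt\beta\,V(k)$, that is, $V(k)\approx k^{\log_4\beta}$. A similar doubling relation underlies the large $\beta$ analysis of \cite{BK} for $s<2d$. In this section $\beta$ is large and all constants depend only on $d$.

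\subsection{Upper bound}

\proofof{Theorem \ref{main}, Part 1, upper bound}
Let $m$ be the largest integer with $\beta d^{-2d}4^{-dm}\ge\log^4\beta$, and let $q=m^2$. Then $md\log4=\log\beta-4\log\log\beta+O(1)$. Let $D_t$ be one plus the diameter of a $t$-cube, and let $f(t)=E[D_t^q]$.

For $t\ge m$, split a $t$-cube into its $2^{dm}$ subcubes of side $2^{t-m}$, and let $\bar D$ be one plus the largest of their diameters. Passing through adjacent subcubes gives $D_t\le d2^m\bar D$. If every two subcubes are joined by an edge, then $D_t\le2\bar D$. The event that some two are not joined is independent of $\bar D$. Its probability is at most $4^{dm}\exp(-\log^4\beta)\le(d2^m)^{-q}$. Hence
\[
f(t)\le(2^q+1)E[\bar D^q]\le2^{q+1+dm}f(t-m).
\]
So $f(t)2^{-\theta_0 qt}$ is bounded in $t$, where $\theta_0=(q+1+dm)/(qm)$. Since $1/\theta_0=m-O(1)$, we have $\theta_0<\eta_2$.

Given $N$, choose $t$ with $2^t\le N+1<2^{t+1}$. Then $[N]_d$ is the union of $2^d$ translates of a $t$-cube which have a node in common. Thus $D(N)$ is at most twice the largest of their diameters, and Markov's inequality gives the bound. \qed

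\subsection{Lower bound}

Cutting a path of $k$ edges only at its longest edge loses a power of $k$, which is too much here. We instead control the $m$-th longest edge for all $m$ at once.

\begin{lemma}\label{vol}
Let $a=\log_4(\beta\log^3\beta)$. If $\beta$ is large enough, then $V(n-1)\le n^a$ for all $n\ge1$.
\end{lemma}

\proof We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$. For $1\le m<n$ put $r_m=n^{a/d}/(8m^2)$, which is at least $1$ when $a$ is large. Consider self-avoiding paths in $G$ which start at $0$ and have at most $n$ nodes. Such a path has {\it type $m$} if at least $m$ of its edges are longer than $r_m$. Let $H_m$ be the expected number of nodes at which a path of type $m$ ends.

If a path has no type, then its $m$-th longest edge has length at most $r_m$ for each $m$. Its endpoint therefore has norm at most $\sum_mr_m\le n^{a/d}/4$. So
\begin{equation}\label{types}
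V(n-1)\le(n^{a/d}/2+1)^d+\sum_mH_m\le\tfrac34n^a+\sum_mH_m .
\end{equation}

From a path of type $m$ delete $m$ edges longer than $r_m$. This leaves $m+1$ disjoint paths with $n_0,\ldots,n_m\in[1,n-1]$ nodes, where $\sum n_i\le n$. Put $u=n/(a(m+1))$ and $l_i=\lceil n_i/u\rceil$. Then $\sum l_i\le(a+1)(m+1)$, so the number of possible sequences $(l_i)$ is at most
\[
\binom{\lfloor(a+1)(m+1)\rfloor}{m+1}\le(e(a+1))^{m+1}.
\]
Fix one such sequence. By induction, the expected number of nodes reached from a given node by paths with at most $\min(l_iu,n-1)$ nodes is at most $(l_iu)^a$. By the inequality between the arithmetic and geometric means,
\[
\prod_i(l_iu)^a\le\Big(\frac{(1+1/a)n}{m+1}\Big)^{a(m+1)}\le\Big(\frac{en^a}{(m+1)^a}\Big)^{m+1}.
\]
Also $\sum_{\|z\|>r_m}p(z)\le C\beta r_m^{-d}$. Apply the BK inequality to the $m+1$ paths and the $m$ deleted edges, and sum over their endpoints. Using $\beta\le4^a/a^3$, we get
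\[
H_m\le\Big(\frac{C\beta m^{2d}}{n^a}\Big)^m\Big(\frac{Can^a}{(m+1)^a}\Big)^{m+1}
\le n^a\cdot Ca\Big(\frac C{a^2}\Big)^m\cdot m^{2dm}\Big(\frac{4^m}{(m+1)^{m+1}}\Big)^a .
\]
The ratio $4^m/(m+1)^{m+1}$ equals $1$ for $m=1$, is less than $1$ for $m\ge2$, and is $m^{-(1+o(1))m}$ as $m\to\infty$. It is therefore at most $m^{-cm}$ for all $m\ge1$. For $a\ge2d/c$ we obtain $H_m\le n^a\cdot Ca(C/a^2)^m$. Hence $\sum_mH_m=O(n^a/a)\le n^a/4$ for large $a$, and (\ref{types}) completes the induction. \qed

\proofof{Theorem \ref{main}, Part 1, lower bound}
If $D(N)\le k$, then $|B_k|\ge N^d$. By Lemma \ref{vol} this has probability at most $(k+1)^a/N^d$. Since $a\eta_1<d$, the bound tends to zero for $k=\lfloor N^{\eta_1}\rfloor$. \qed

\section{Case $d<s<2d$}

We define $L$ through the largest expected distance in a cube. A small exponential moment of the distance obeys the same recursion as its mean. Since $\Delta>1$, this allows a union bound over all pairs of nodes. For the lower bound we show that the same function $L$ governs $V(k)$.

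\subsection{Upper bound}

For real $t\ge0$ and $\mu>0$ let
\[
R(t)=\max E[P_Q(x,y)],\qquad M_\mu(t)=\max\frac1\mu\log E[e^{\mu P_Q(x,y)}].
\]
The maxima are over all $t'$-cubes $Q$ with $t'\le t$ and all $x,y\in Q$. Both functions are nondecreasing in $t$, the second is nondecreasing in $\mu$, and $R(t)\le M_\mu(t)\le d2^t$.

\begin{lemma}\label{split}
Let $0\le t_1,t_2<t$ be integers, $\pi=\exp(-\beta d^{-s}2^{d(t_1+t_2)-st})$ and $M=M_\mu$. Then
\begin{align*}
R(t)&\le\max\big\{R(t-1),\ R(t_1)+R(t_2)+1+\pi(2R(t-1)+d)\big\},\\
e^{\mu M(t)}&\le\max\big\{e^{\mu M(t-1)},\ e^{\mu(M(t_1)+M(t_2)+1)}+\pi e^{\mu(2M(t-1)+d)}\big\}.
\end{align*}
\end{lemma}

\proof Let $x,y$ lie in a $t$-cube $Q$. If they lie in the same $(t-1)$-cube, the first term applies. Otherwise they lie in distinct $(t-1)$-cubes $H,H'$. Let $I\subset H$ be the $t_1$-cube of $x$ and $I'\subset H'$ the $t_2$-cube of $y$, and condition on the edges between $I$ and $I'$.

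If there is such an edge $(v,v')$, then $P_Q(x,y)\le P_I(x,v)+1+P_{I'}(v',y)$. With probability at most $\pi$ there is none. In that case $P_Q(x,y)\le P_H(x,z)+d+P_{H'}(z',y)$, where $z,z'$ are the corners of $H,H'$ nearest to the center of $Q$. In each case the two distances on the right depend on disjoint sets of pairs, on which we have not conditioned. \qed

Put $\sigma(t)=\lceil\gamma t+\sqrt t\,\rceil$ and $\psi(t)=t-K\sqrt t$, where $K=2/(\sqrt\gamma-\gamma)$. For $t\ge1$,
\begin{equation}\label{psi}
\psi(\sigma(t))\le\gamma t+2\sqrt t-K\sqrt{\gamma t}=\gamma\psi(t).
\end{equation}

\begin{lemma}\label{iter}
Let $T$ be a sufficiently large integer and $\mu=(d2^T+3)^{-2}$. For all integers $t,j\ge0$ with $\psi(t)\le\gamma^{-j}\psi(T)$,
\[
M_\mu(t)+2\le2^j(R(T)+3).
\]
\end{lemma}

\proof We may assume that on $[T,\infty)$ the function $\psi$ is increasing and at least $1$, and that $\sigma(t)<t$ there. Write $M=M_\mu$. Since $e^x\le1+x+x^2$ on $[0,1]$, we have $M(T)\le R(T)+1$. This settles $t\le T$.

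For $t>T$ we use induction on $t$, and we may take $j$ minimal. Then $j\ge1$ and $\gamma^{1-j}\le t$, so $2^j\le2t^\Delta$. The induction hypothesis gives $\mu M(t-1)\le2t^\Delta$. Apply Lemma \ref{split} with $t_1=t_2=\sigma(t)$. If $T$ is large, then
\[
\pi e^{\mu(2M(t-1)+d)}\le\exp\big(-\beta d^{-s}4^{d\sqrt t}+4t^\Delta+1\big)\le(d2^t+3)^{-2}\le\mu .
\]
As $e^y+\mu\le e^{y+\mu}$ for $y\ge0$, it follows that
\[
M(t)+2\le\max\{M(t-1)+2,\ 2(M(\sigma(t))+2)\}.
\]
By (\ref{psi}) and the induction hypothesis, both terms are at most $2^j(R(T)+3)$. \qed

\begin{lemma}\label{limit}
The limit $L(u)=\lim_{j\to\infty}2^{-j}R(\gamma^{-j}u)$ exists for every $u\geq0$. The function $L$ is finite, nondecreasing, continuous and convex. It satisfies $L(\gamma u)=L(u)/2$, and $R(t)=L(t)+o(t^\Delta)$ as $t\to\infty$.
\end{lemma}

\proof Let $L$ be the upper limit and $L_-$ the lower limit. Clearly $L$ is nondecreasing and $L(\gamma u)=L(u)/2$. It is finite by Lemma \ref{iter}, so $L(u)=O(u^\Delta)$.

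Let $0<u<u'$. For large $i$, the integer $T=\lfloor\gamma^{-i}u'\rfloor$ satisfies $\psi(T)\ge\gamma^{-i}u$. Since $\psi(t)\le t$, Lemma \ref{iter} gives $R(\gamma^{-i-j}u)\le2^j(R(\gamma^{-i}u')+3)$ for all $j\ge0$. Hence $L(u)\le L_-(u')$.

Next, let $u_1,u_2>0$ and $u_1+u_2>2\gamma u$. We claim that $L(u)\le L(u_1)+L(u_2)$. By monotonicity we may assume $u_1,u_2<u$. Use Lemma \ref{split} with $t_i=\lfloor tu_i/u\rfloor$. Now $\pi$ is doubly exponentially small in $t$, so $\pi(2R(t-1)+d)\le1$ for large $t$. By induction, $R(t)\le R(tu_1/u)+R(tu_2/u)+O(1)$, which proves the claim. Equivalently,
\[
2L(w)\le L(u_1)+L(u_2)\quad\mbox{whenever } 2w<u_1+u_2 .
\]
Take $(u_1,w,u_2)=(u-\epsilon,u+\epsilon,u+4\epsilon)$ and let $\epsilon\to0$. This gives $L(u+)\le L(u-)$, so $L$ is continuous. It follows that $L$ is convex and that $L_-=L$. Finally, monotone functions converging to a continuous limit converge uniformly on $[1,1/\gamma]$. This is the last assertion. \qed

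By continuity and the scaling relation, $L(u+o(u))=L(u)+o(u^\Delta)$ as $u\to\infty$. We show in the next subsection that $L$ is positive.

\proofof{Theorem \ref{main}, Part 2, upper bound}
Fix $\epsilon>0$ and then a large $T_1$. Given $t\ge T_1$, choose $j\ge0$ with $u=\gamma^jt\in[T_1,T_1/\gamma)$. Let $T$ be the least integer with $\psi(T)\ge u$. Then $T=u+O(\sqrt u)$, so $R(T)+3\le L(u)+\epsilon u^\Delta$ if $T_1$ is large. Only finitely many values of $T$ occur. Hence Lemma \ref{iter} provides a single $\mu>0$ with $M_\mu(t)\le L(t)+\epsilon t^\Delta$ for all integers $t\ge T_1$. By Markov's inequality and a union bound over pairs, the diameter of a $t$-cube exceeds $L(t)+2\epsilon t^\Delta$ with probability at most $4^{dt}\exp(-\mu\epsilon t^\Delta)$.

Take $t=\sigma(\log_2N)$ and consider all translates of a $t$-cube inside $[N]_d$. They cover $[N]_d$, and there are at most $(N+1)^d$ of them. Two disjoint ones fail to be joined by an edge with probability at most $\exp(-\beta d^{-s}4^{d\sqrt{\log_2N}})$. Since $\Delta>1$, for large $N$ we have, with probability at least $1-\exp(-c\log^\Delta N)$,
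\[
D(N)\le2L(t)+4\epsilon t^\Delta+1\le L(\log_2N)+5\epsilon(\log_2N)^\Delta .
\]
The nodes $0$ and $x$ lie in a translate of $[\,\|x\|\,]_d$, so the same bound holds for $P(0,x)$ with $N=\|x\|$. \qed

\subsection{Lower bound}

The next lemma is Trapman's estimate \cite{Tr}, \cite[Section 3]{Bi2}, with a truncation kept inside the expectation. The truncation is what will force $|B_k|$ to be close to its mean with a probability that is not too small.

\begin{lemma}\label{two}
Let $(B'_j)$ be an independent copy of $(B_j)$. For $\|x\|>k\ge1$,
\[
\pr\{P(0,x)\le k\}\le\sum_{i+j<k}E\Big[\min\Big\{1,\frac{\beta k^s|B_i||B'_j|}{\|x\|^s}\Big\}\Big].
\]
\end{lemma}

\proof Given $i,j$, let $\tilde B$ be the ball of radius $j$ around $x$ in the graph induced by $\Z^d\setminus B_i$. It is empty if $x\in B_i$. If $P(0,x)\le k$, then a shortest path has an edge of length at least $\|x\|/k>1$. If this edge is preceded by $i$ edges and followed by $j$ edges, then it joins $B_i\setminus B_{i-1}$ to $\tilde B$.

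For fixed $i,j$, reveal $B_i$ and then $\tilde B$. The pairs between $B_i\setminus B_{i-1}$ and $\tilde B$ have not been examined. So such an edge exists with conditional probability at most $\min\{1,\beta k^s|B_i||\tilde B|/\|x\|^s\}$. Given $B_i$, the size $|\tilde B|$ is stochastically dominated by $|B_j'|$. \qed

Let $U(k)=E[|B_k|^{d/s}]$. We sum Lemma \ref{two} over $x$, using $\sum_{x\ne0}\min\{1,A\|x\|^{-s}\}\le CA^{d/s}$. This gives $V(k)\le Ck^{d+2}\max_{i+j=k-1}U(i)U(j)$. Put
\[
g(k)=\frac1d\log_2V(k),\qquad \tilde g(k)=\frac s{d^2}\log_2U(k).
\]
Then $0\le\tilde g\le g$ by Jensen's inequality, and for $k\geq1$
\begin{equation}\label{rec}
g(k)\le\frac1{2\gamma}\max_{i+j=k-1}\big(\tilde g(i)+\tilde g(j)\big)+C\log(k+1).
\end{equation}

We first recover the known bound $g(k)=O(k^{\alpha})$, where $\alpha=1/\Delta$. The function $F(x)=x^\alpha-(1-\alpha)x^{\alpha/2}$ is positive and concave on $[1,\infty)$. Since $1/\gamma=2^\alpha$, for $i+j=k-1$ we have
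\[
\frac{F(i+1)+F(j+1)}{2\gamma}\le2^\alpha F\Big(\frac{k+1}2\Big)=F(k+1)-(1-\alpha)(2^{\alpha/2}-1)(k+1)^{\alpha/2}.
\]
So (\ref{rec}) and induction give $g(k)\le AF(k+1)$ for a large constant $A$.

In particular, $V(k)\le2^{dt}/2$ for $k=\lfloor ct^\Delta\rfloor$ and large $t$. Some node $y$ of the $t$-cube of the origin then has $\pr\{P(0,y)\le k\}\le1/2$, so $R(t)\ge k/2$. Thus $L(u)=\Theta(u^\Delta)$. Being convex with $L(0)=0$, the function $L$ is strictly increasing. Its inverse $h=L^{-1}$ is concave and satisfies $h(k/2)=\gamma h(k)$ and $h(k)=\Theta(k^\alpha)$. Therefore
\begin{equation}\label{conc}
h(i)+h(j)\le2\gamma h(i+j),
\end{equation}
and $\kappa=\limsup_kg(k)/h(k)$ is finite. By (\ref{conc}),
\begin{equation}\label{prod}
\max_{i+j<k}V(i)V(j)\le2^{s(\kappa+o(1))h(k)}.
\end{equation}

\begin{lemma}\label{kappa}
$\kappa\le1$.
\end{lemma}

We first deduce the theorem from this lemma.

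\proofof{Theorem \ref{main}, Part 2, lower bound}
Fix $0<\epsilon<1$ and let $k=\lfloor L((1-\epsilon)\log_2\|x\|)\rfloor$. By Lemma \ref{two}, (\ref{prod}) and Lemma \ref{kappa},
\[
\pr\{P(0,x)\le k\}\le\beta k^{s+2}\|x\|^{-s}2^{s(1+o(1))h(k)}\le\|x\|^{-s\epsilon+o(1)}.
\]
As $\epsilon\to0$, the ratio $L((1-\epsilon)u)/L(u)$ tends to $1$ uniformly in $u$. This gives the lower bound for $P(0,x)$. The bound for $D(N)$ follows by taking $x=(N,0,\ldots,0)$. \qed

\proofof{Lemma \ref{kappa}}
Suppose $\kappa>1$, and fix a small $\epsilon>0$. We show that nodes with very large balls are not too rare. We then route paths through these nodes and contradict the definition of $L$.

{\it Step 1: finding hubs.} Let $k\to\infty$ along a sequence with $g(k)/h(k)\to\kappa$, and let $i\ge j$ attain the maximum in (\ref{rec}). Using $\tilde g(j)\le g(j)$ and (\ref{conc}),
\[
\tilde g(i)\ge2\gamma\kappa h(k)-\kappa h(j)-o(h(k))\ge\kappa h(i)-o(h(i)).
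\]
Rename $i$ as $k$, and put $\tau=\kappa h(k)$ and $\nu=d/s<1$. We have found a sequence of $k\to\infty$ along which
\[
V(k)=2^{d\tau+o(\tau)},\qquad U(k)=2^{\nu d\tau+o(\tau)}.
\]
Note that $\log k=o(\tau)$. Let $t_0=\lceil(1+\epsilon)\tau\rceil$ and $r=2^{t_0}/(4k)$. Let $Z$ be the number of nodes reachable from $0$ by at most $k$ edges, all of length at most $r$. By the BK inequality and (\ref{prod}),
\[
E[|B_k|-Z]\le Cr^{d-s}\sum_{i+j=k-1}V(i)V(j)\le2^{d\tau-(s-d)\epsilon\tau+o(\tau)}.
\]
Hence $E[Z^\nu]\ge U(k)-(E[|B_k|-Z])^\nu\ge2^{\nu d\tau-o(\tau)}$. On the other hand, H\"older's inequality gives
\[
E[Z^\nu]\le2^{\nu d(1-\epsilon)\tau}+V(k)^\nu\,\pr\{Z\ge2^{d(1-\epsilon)\tau}\}^{1-\nu}.
\]
So $\pr\{Z\ge2^{d(1-\epsilon)\tau}\}\ge2^{-o(\tau)}$.

Call the $t_0$-cubes {\it blocks}. A node $x$ of a block $Q$ is a {\it hub} if at least $2^{d(1-\epsilon)\tau}$ nodes $y\in Q$ have $P_Q(x,y)\le k$. This depends only on the edges inside $Q$. For a fraction $2^{-d}$ of the starting nodes in $Q$, a path of at most $k$ edges of length at most $r$ cannot leave $Q$. So the expected fraction of hubs in a block is at least $2^{-\epsilon\tau}$ once $k$ is large. Fix a sufficiently large $k$ from the sequence.

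{\it Step 2: routing through hubs.} Define
\[
t_1=\lfloor(1-2\epsilon)\tau/\gamma\rfloor,\qquad t_{j+1}=\lfloor(t_j-\epsilon\tau-\sqrt{t_j})/\gamma\rfloor\quad(j\ge1).
\]
Since $\epsilon$ is small and $k$ is large, $\gamma^{-1/2}t_j\le t_{j+1}\le2t_j$ for all $j\ge0$. For $j\ge1$ we have $\gamma^jt_j\le\tau$, and so $\gamma^jt_j-\gamma^{j+1}t_{j+1}\le\gamma^j(\epsilon\tau+1)+\gamma^{j/2}\sqrt\tau$. Summing these bounds gives
\begin{equation}\label{scales}
\gamma^jt_j\ge(1-C_0\epsilon)\tau\quad(j\ge1),
\end{equation}
where $C_0$ depends only on $\gamma$.

Let $w(x)=0$ if $x$ is a hub and $w(x)=d2^{t_1}$ otherwise. Put
\[
P^*_Q(x,y)=\max\{0,P_Q(x,y)-w(x)-w(y)\}.
\]
Let $a_j$ be the largest conditional expectation of $P_Q^*(x,y)$ given the edges inside the block of $x$ and inside the block of $y$. The maximum is over all $t$-cubes $Q$ with $t_0<t\le t_j$, all $x,y\in Q$ in distinct blocks, and all configurations of those two blocks. Then $R(t_j)\le a_j+2d2^{t_1}$.

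For $j=1$ we have $P_Q^*(x,y)=0$ unless both $x$ and $y$ are hubs. If they are, their balls of radius $k$ in their blocks fail to be joined by an edge with probability at most
\[
\exp(-c2^{2d(1-\epsilon)\tau-st_1})\le\exp(-c2^{2d\epsilon\tau})\le(d2^{t_1})^{-1}.
\]
Hence $a_1\le2k+2$.

Now let $j\geq1$, let $Q$ be a $t$-cube with $t_j<t\le t_{j+1}$, and condition on the blocks of $x,y\in Q$. If $x,y$ lie in the same $t_j$-cube, the bound $a_j$ applies. Otherwise let $I\ni x$ and $I'\ni y$ be their $t_j$-cubes. Discard edges between $I$ and $I'$ independently, so that each pair carries a retained edge with the same probability $q=1-\exp(-\beta(d2^{t_{j+1}})^{-s})$. Let $H\subset I$ and $H'\subset I'$ be the sets of hubs outside the blocks of $x$ and $y$. Let $S$ be the number of retained edges between $H$ and $H'$.

Each of $2^{-dt_0}|H|$ and $2^{-dt_0}|H'|$ is a sum of independent $[0,1]$-valued variables. Its mean is at least $2^{-\epsilon\tau}(2^{d(t_j-t_0)}-1)\ge4^{\sqrt{t_j}}$. Given $H$ and $H'$, the variable $S$ is binomial, and
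\[
E[S]=q\,E|H|\,E|H'|\ge c2^{2d(t_j-\gamma t_{j+1})-2\epsilon\tau}\ge c4^{\sqrt{t_j}}.
\]
Three applications of Chernoff's bound, each with relative deviation $1/(3t_j)$, give
\begin{equation}\label{S}
\pr\{S<(1-1/t_j)E[S]\}\le3\exp(-c4^{\sqrt{t_j}}/t_j^2)\le(d2^{t_{j+1}})^{-1}.
\end{equation}

Every edge $(v,v')$ counted by $S$ yields $P_Q^*(x,y)\le P_I^*(x,v)+1+P_{I'}^*(v',y)$. The event that a given pair $(v,v')$ is counted depends only on that pair and on the blocks of $v$ and $v'$. Given this event, the right side therefore has expectation at most $2a_j+1$. Summing over pairs, $E[S\,P_Q^*(x,y)]\le(2a_j+1)E[S]$. Together with (\ref{S}) and the trivial bound $P^*_Q\le d2^{t_{j+1}}$, this shows that
\[
a_{j+1}\le\frac{2a_j+1}{1-1/t_j}+1,\qquad\mbox{and so}\qquad a_{j+1}+2\le\frac{2(a_j+2)}{1-1/t_j}.
\]
Since $\sum_j1/t_j=O(1/\tau)$, we obtain $a_j\le(1+\epsilon)2^jk$ for all $j$. Let $j\to\infty$ and use (\ref{scales}). Then
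\[
L((1-C_0\epsilon)\tau)\le(1+\epsilon)k=(1+\epsilon)L(\tau/\kappa).
\]
For small $\epsilon$ we have $(1-C_0\epsilon)\kappa>1+\epsilon$. By convexity the left side is then at least $(1-C_0\epsilon)\kappa L(\tau/\kappa)$, a contradiction. \qed

\section{Case $s=d$}

In this section all balls and graph distances refer to $G(N)$, and $0<\epsilon<1$. Put
\[
\lambda=b\log N,\qquad\zeta=1-2^{-d}.
\]
Then $\lambda^\xi=N^d$, $\xi=\Theta(\lambda/\log\lambda)$ and $3-2^{1-d}=1+2\zeta$. Let $\Gamma_r(x)=\{y\in[N]_d:\|y-x\|\le r\}$ and ${\bf N}=(N,\ldots,N)$.

We first explain informally where the terms of the formula come from. Degrees are about $\lambda$, so two typical nodes are joined by about $\lambda^{n-\xi}$ paths with $n$ edges. A path starting near a corner stays in the cube only if each step of record length points inward. This costs a factor of about $\lambda^{-\zeta}$ at each end. To connect polynomially many pairs, the expected number of paths must reach $\log N$, which takes one more step. Finally, some nodes need $\rho$ lattice steps to reach a long edge. The total is $\xi+2\zeta+1+2\rho$.

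We now collect some estimates. There are $2^dk^{d-1}/(d-1)!+O(k^{d-2})$ vectors of norm $k$. Hence, for $r\ge1$ and $0\le j\le d$,
\begin{equation}\label{mass}
\sum_{\|z\|\le r,\ z_1,\ldots,z_j\ge0}p(z)=2^{-j}b\log r+O(1).
\end{equation}
The same holds for the sum of $\beta\|z\|^{-d}$ over nonzero $z$. Call $z\neq0$ {\it oblique} if $\min_i|z_i|\ge\|z\|/\lambda$. Only $O((1+k/\lambda)k^{d-2})$ vectors of norm $k$ are not oblique. So the sum of $p(z)$ over non-oblique $z$ with $\|z\|\le dN$ is $O(1)$.

We will use two random walks with i.i.d.\ steps $Z_1,Z_2,\ldots$. For both, the step law is invariant under sign changes of coordinates, is supported on $\|z\|\le dN$, and is at most $2p(z)/\lambda$. Let $M_j=\max_{i\le j}\|Z_i\|$ and $M_0=0$. Step $j$ is {\it regular} if it is oblique and $\|Z_j\|\notin[\lambda^{-3}M_{j-1},\lambda^3M_{j-1}]$. By the estimates above,
\begin{equation}\label{irr}
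\pr\{\mbox{step $j$ is not regular}\mid Z_1,\ldots,Z_{j-1}\}=O(1/\xi).
\end{equation}
Step $j$ is a {\it record} if it is the longest of the first $j$ steps, with ties broken by independent labels. Let $K(i,n)$ be the number of records among steps $i+1,\ldots,n$. By R\'enyi's theorem,
\begin{equation}\label{records}
E[2^{-dK(i,n)}]=\prod_{i<j\le n}\Big(1-\frac\zeta j\Big)=\Theta\Big(\Big(\frac{i+1}{n+1}\Big)^\zeta\Big).
\end{equation}

\subsection{Lower bound}

The weight of a walk is the product of $p$ over its steps. Let $W_n(x,y)$ be the total weight of walks in $[N]_d$ from $x$ to $y$ with at most $n$ steps. It bounds the probability that $x$ and $y$ are within graph distance $n$.

\begin{lemma}\label{walks}
Fix $0<\delta<1$. Uniformly over $\|x\|\le N^{1-\delta}$, $\|y-{\bf N}\|\le N^{1-\delta}$ and $\xi/2\le n\le2\xi$,
\[
W_n(x,y)\le\lambda^{n-\xi-2\zeta+o(1)}.
\]
\end{lemma}

\proof Let $\Lambda=\sum_{\|z\|\le dN}p(z)=\lambda+O(1)$. Then $\Lambda^k=(1+o(1))\lambda^k$ for $k\le2\xi$. Consider the walk with step law $p/\Lambda$. Let $u_k(x)$ be the probability that, started at $x$, it stays in $[N]_d$ for $k$ steps. We claim that
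\begin{equation}\label{survive}
u_k(x)\le(k+1)^{-\zeta}\lambda^{o(1)}\qquad(k\le2\xi).
\end{equation}
By symmetry the same bound then holds for $u_k(y)$.

Let $k_0=\lceil\log^2\lambda\rceil$. The claim is trivial for $k\le k_0$. By (\ref{mass}), $\pr\{M_{k_0}<N^{1-\delta}\}\le(1-\delta/2)^{k_0}\le\lambda^{-2}$. Outside this event, every coordinate of a regular record $Z_j$ with $k_0<j\le k$ has absolute value at least
\[
\lambda^2M_{j-1}>\|x\|+\sum_{i<j}\|Z_i\|.
\]
The walk then leaves the cube unless all $d$ coordinates of $Z_j$ are positive. Given the absolute values of all coordinates of all steps, the signs are independent and uniform. Hence
\[
u_k(x)\le\lambda^{-2}+E[2^{-dK(k_0,k)}2^{dK'}],
\]
where $K'$ is the number of irregular steps among the first $k$. By (\ref{irr}), $E[A^{K'}]=O(1)$ for every fixed $A\geq1$. For any fixed $\eta>0$, H\"older's inequality and (\ref{records}) bound the expectation above by $O(((k_0+1)/(k+1))^{\zeta/(1+\eta)})$. This proves (\ref{survive}).

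Fix $0<\eta<1$ and consider walks from $x$ to $y$ with exactly $k\le n$ steps. Those with a step longer than $N\lambda^{-\eta}$ have total weight at most
\[
\beta\lambda^{d\eta}N^{-d}\Lambda^{k-1}\sum_{i+j=k-1}u_i(x)u_j(y)\le\lambda^{k-1-\xi+d\eta+o(1)}k^{1-2\zeta}.
\]
Steps shorter than $N/\lambda$ have total length $o(N)$. So any other walk has more than $l=\lceil\lambda^\eta/2\rceil$ steps of length at least $N/\lambda$. Single out one of these steps, and note that it is determined by all the remaining steps. By (\ref{mass}), these walks have total weight at most
\[
k\beta(\lambda/N)^d\Lambda^{k-1}\binom kl(C/\xi)^l\le\lambda^{k-\xi+O(1)}(2C)^l/l!\,.
\]
This is negligible, because $(2C)^l/l!$ is smaller than every power of $1/\lambda$. Now sum over $k\le n$. The last term dominates, $n=\lambda^{1-o(1)}$, and $\eta$ is arbitrary. \qed

\proofof{Theorem \ref{main}, Part 3, lower bound}
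Let $r=\rho'$ and $m=\lfloor\xi+1+2\zeta-\epsilon\rfloor$. It suffices to show that $D(N)>m+2r$ with high probability.

By the definition of $\rho'$ there is $j<d$ with $2^{-j}b\,\omega_j(r-1)<d-j$, where $\omega_j(-1)=0$. Let $X$ be the set of nodes of norm at most $N^{1-2\delta}$ whose first $j$ coordinates are zero and whose other coordinates are positive multiples of $\lceil\lambda\rceil$. Let $Y={\bf N}-X$.

Let $I_x$ be the event that no edge of length at least $2$ meets $\Gamma_{r-1}(x)$. It is the sure event if $r=0$. On $I_x$, the ball of radius $r$ around $x$ is exactly $\Gamma_r(x)$. By (\ref{mass}), $\pr\{I_x\}\ge cN^{-2^{-j}b\,\omega_j(r-1)}$ for $x\in X\cup Y$. Also $|X|=N^{(1-2\delta)(d-j)-o(1)}$. We can therefore fix $\delta>0$ so small that, for large $N$,
\begin{equation}\label{many}
|X|\min_{x\in X\cup Y}\pr\{I_x\}\ge N^\delta .
\end{equation}

We use the following observation twice. Suppose that for each $y$ in a subset of $X$ or of $Y$, an event $J_y$ says that certain pairs meeting $\Gamma_r(y)$ are not edges. Two of these events share $O(1)$ pairs, each of length at least $\lambda-2r$. So $\pr\{J_y\cap J_{y'}\}\le(1+O(1/\lambda))\pr\{J_y\}\pr\{J_{y'}\}$ for $y\ne y'$. If the expected number of events that occur tends to infinity, Chebyshev's inequality shows that with high probability at least half that number occur.

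Fix $x\in X$ and condition on $I_x$, which only removes edges. Reveal the ball $A$ of radius $m+r-1$ around $x$. It consists of the nodes within graph distance $m-1$ of $\Gamma_r(x)$. Call $y\in Y$ {\it good} if
\[
A\cap\Gamma_{r+1}(y)=\emptyset\qquad\mbox{and}\qquad\sum_{u\in A,\ v\in\Gamma_r(y)}p(u-v)\le\lambda^{1-\epsilon/2}.
\]
By Lemma \ref{walks} with $n=m-1$, the first condition fails with probability at most $\lambda^{-\epsilon+o(1)}$. By the same lemma with $n=m$, the sum has expectation at most $\lambda^{1-\epsilon+o(1)}$. Thus each $y$ is good with probability $1-o(1)$, and with high probability at least half of the nodes of $Y$ are good.

For a good $y$, let $J_y$ be the event that $I_y$ holds and no edge joins $A$ to $\Gamma_r(y)$. All pairs meeting $\Gamma_r(y)$ that have been examined are non-edges. So the conditional probability of $J_y$ is at least
\[
\pr\{I_y\}\exp(-C\lambda^{1-\epsilon/2})=\pr\{I_y\}N^{-o(1)}.
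\]
By (\ref{many}) and the observation, some $J_y$ occurs with high probability. The ball of radius $m+r$ around $x$ then misses the ball of radius $r$ around $y$. We have shown that $\pr\{D(N)\le m+2r\mid I_x\}=o(1)$, uniformly in $x\in X$.

Let $T$ be the number of $x\in X$ for which $I_x$ occurs. Then $E[T\,{\bf 1}\{D(N)\le m+2r\}]=o(E[T])$. By (\ref{many}) and the observation, $T\ge E[T]/2$ with high probability. Hence $\pr\{D(N)\le m+2r\}\to0$. \qed

\subsection{Upper bound}

The upper bound follows from two lemmas. The first covers a bounded number of steps from each node, and the second covers the rest of the path.

\begin{lemma}\label{local}
There are constants $c_1,C_1>0$ such that, with high probability, every $x\in[N]_d$ has at least $c_1\lambda^{11}$ nodes at graph distance exactly $\rho+11$, and at most $C_1\lambda^{\rho+11}$ nodes within that distance.
\end{lemma}

\begin{lemma}\label{connect}
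Fix $A\ge1$ and $c_1>0$, and let $n=\lceil\xi+1+2\zeta+\epsilon\rceil-22$. Let $N$ be large. Suppose that $F\subset[N]_d$ has at most $\lambda^A$ nodes, and that $X,Y\subset F$ are disjoint sets of size $\lceil c_1\lambda^{11}\rceil$. Then, with probability at least $1-\exp(-\lambda^{1+\epsilon/2})$, the graph $G(N)$ has a path with $n$ edges from $X$ to $Y$ whose interior nodes avoid $F$.
\end{lemma}

\proofof{Theorem \ref{main}, Part 3, upper bound}
Fix $x,y$ and reveal their balls of radius $\rho+11$. If the balls meet, the distance between $x$ and $y$ is at most $2\rho+22$. Suppose they are disjoint and satisfy the bounds of Lemma \ref{local}. Let $F$ be their union, and choose $X$ and $Y$ in their outermost layers. The paths in Lemma \ref{connect} use only unexamined pairs. So the distance between $x$ and $y$ exceeds
\[
n+2\rho+22=\lceil\xi+2\rho+1+2\zeta+\epsilon\rceil
\]
with conditional probability at most $\exp(-\lambda^{1+\epsilon/2})=o(N^{-2d})$. A union bound over $x,y$ and Lemma \ref{local} finish the proof. \qed

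\proofof{Lemma \ref{local}}
By Chernoff's bound, all degrees are at most $C\lambda$ with high probability. This gives the upper estimate.

Let $T_x$ be the number of nodes outside $\Gamma_\rho(x)$ that are adjacent to $\Gamma_\rho(x)$. It is a sum of independent indicators. A node $y$ with $\|y-x\|=k>\rho+1$ contributes $|\Gamma_\rho(x)|\beta k^{-d}(1+O(1/k))$ to its mean.

By symmetry we may assume that all $x_i\le N/2$. For $0\le u\le1$ let $j(u)$ be the number of $i$ with $1+x_i\le N^u$. If $\|z\|\le N^u\le N/2$ and $z_i\ge0$ for these $i$, then $x+z\in[N]_d$. In particular, $|\Gamma_\rho(x)|\ge\omega_{j(u)}(\rho)$ whenever $N^u\ge\rho$. By (\ref{mass}),
\[
E[T_x]\ge\log N\int_0^12^{-j(u)}b\,\omega_{j(u)}(\rho)\,du-O(1).
\]
In particular $E[T_x]\geq c\lambda$. By the definition of $\rho$, there is $\eta>0$ with $(1-\eta)2^{-j}b\,\omega_j(\rho)\ge d-j+\eta$ for all $0\le j\le d$. Moreover, $\log N\int_0^1(d-j(u))\,du=\sum_i\log(1+x_i)$. Chernoff's bound now gives, for a small enough constant $\eta'>0$,
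\[
\pr\{T_x\le\eta'E[T_x]\}\le e^{-(1-\eta)E[T_x]}\le CN^{-\eta}\prod_i(1+x_i)^{-1}.
\]
The sum over $x$ is $O(N^{-\eta}\log^dN)$. Thus, with high probability, every ball of radius $\rho+1$ has at least $c\lambda$ nodes. One of its layers then has $\Omega(\lambda)$ nodes.

Suppose next that a revealed ball has $O(\lambda^{\rho+11})$ nodes and that its outermost layer $S$ has at least $\sqrt\lambda$ nodes. The size of the next layer is a sum of independent indicators. To bound its mean, use only pairs of length at least $\sqrt N$ between $S$ and the complement of the ball. By (\ref{mass}), the probabilities of these pairs sum to $\Omega(\lambda)$ at each node of $S$. They sum to $o(1)$ at each node outside the ball. So the mean is $\Omega(\lambda|S|)$. The size falls below half of the mean with probability $\exp(-\Omega(\lambda^{3/2}))=o(N^{-d})$.

We apply this at every $x$ and every radius below $\rho+11$. Starting from the layer of size $\Omega(\lambda)$, at least ten growth steps occur before radius $\rho+11$ is reached. This proves the lower estimate. \qed

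\proofof{Lemma \ref{connect}}
We apply Janson's inequality to a family of paths which carries enough weight but has few overlaps.

Let $H=A+100$, and let $q=\Theta(N^{-d})$ be the smallest edge probability in $G(N)$. Let $\mathcal S$ be the set of oblique $z$ with $\lambda^H\le\|z\|\le N/\lambda^2$. Give each pair of nodes of $[N]_d$ a {\it red} edge with probability $q$. Give each pair with difference $z\in\mathcal S$ a {\it blue} edge with probability $p'(z)=p(z)-q$. All these choices are independent. The union of the two colors can be coupled to lie inside $G(N)$, so it suffices to find a colored path.

Let $\Lambda=\sum_{z\in\mathcal S}p'(z)=\lambda-\Theta(\log\lambda)$. Then $\Lambda\le\lambda$ and $\Lambda^{n-1}=\Omega(\lambda^{n-1})$. In this proof the random walk has step law $p'/\Lambda$ on $\mathcal S$.

Call a walk with steps in $\mathcal S$ {\it spread} if, for every $j\ge1$, any $j$ consecutive steps include one of length at least $\lambda^{H+(j-5)/d}$. An {\it admissible path} is a colored self-avoiding path in $[N]_d$ with $n$ edges such that
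\begin{itemize}
\item it goes from $X$ to $Y$ and its interior avoids $F$;
\item exactly one of its edges is red;
\item the two blue parts are spread, and each has at most $2n/3$ edges.
\end{itemize}
Let $\mu$ be the expected number of admissible paths that are present.

{\it Step 1: staying in the cube.} We claim that, from any $x\in[N]_d$, the random walk stays in $[N]_d$ for $n$ steps with probability $\Omega(\xi^{-\zeta})$. By symmetry assume that all $x_i\le N/2$. Suppose that all steps are regular and that all records have only positive coordinates. Then each coordinate of $Z_1+\cdots+Z_j$ is at least $M_j/\lambda-nM_j/\lambda^3>0$ and at most $nN/\lambda^2<N/2$. So the walk stays in the cube.

By sign symmetry and (\ref{irr}), this event has probability at least $(1-C/\xi)^nE[2^{-d\tilde K}]$. Here $\tilde K$ is the number of records among $n$ steps of a modified walk, in which each step is conditioned to be regular given the previous steps.

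Generate the modified walk from i.i.d.\ proposals with law $p'/\Lambda$. Reject a proposal when it is irregular with respect to the steps accepted so far. Every proposal is oblique, so a rejected one has length at most $\lambda^3$ times the current maximum. An accepted record has length greater than $\lambda^3$ times the current maximum. Hence each accepted record is also a record of the sequence of proposals. By (\ref{irr}), $2n$ proposals suffice except with probability at most $4^n(C/\xi)^n\le e^{-n}$. So (\ref{records}) gives
\[
E[2^{-d\tilde K}]\ge E[2^{-dK(0,2n)}]-e^{-n}=\Omega(\xi^{-\zeta}),
\]
which proves the claim.

{\it Step 2: the first moment.} The spread condition is automatic for $j\le5$. For $6\le j\le2n/3$, estimate (\ref{mass}) shows that a step is shorter than $\lambda^{H+(j-5)/d}$ with probability at most $1.1j/\xi\le3/4$. So a walk with at most $2n/3$ steps fails to be spread with probability at most
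\[
n\sum_{j\ge6}(1.1j/\xi)^6(3/4)^{j-6}=O(\xi^{-5}).
\]

Fix $x\in X$, $y\in Y$ and one of the $\Omega(n)$ allowed positions of the red edge. Run independent walks of the corresponding lengths from $x$ and from $y$. By Step 1, both stay in the cube with probability $\Omega(\xi^{-2\zeta})$. Each step lands on a prescribed node with probability at most $\lambda^{-H}$. So the probability that some step lands in $F$, or on a node already visited by either walk, is at most $n(\lambda^A+n)\lambda^{-H}=O(\xi^{-5})$. Since $2\zeta<2$, the two walks and the red edge between their ends form an admissible path with probability $\Omega(\xi^{-2\zeta})$. Therefore
\begin{equation}\label{mu}
\mu\ge c|X||Y|\,n\,q\,\Lambda^{n-1}\xi^{-2\zeta}\ge\lambda^{22+n-\xi-2\zeta-o(1)}\ge\lambda^{1+\epsilon-o(1)}.
\end{equation}

{\it Step 3: overlaps.} Fix an admissible path $\pi$. We show that, uniformly in $\pi$,
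\begin{equation}\label{overlap}
\sum_{\pi'}\pr\{\pi'\mbox{ is present}\mid\pi\mbox{ is present}\}=o(1),
\end{equation}
where the sum is over admissible $\pi'\ne\pi$ that share a colored edge with $\pi$.

Split $\pi'$ into maximal runs of shared colored edges, called {\it old}, and maximal runs of other edges, called {\it new}. The conditional probability in (\ref{overlap}) is the product of the probabilities of the edges in new runs. Let $k\ge1$ be the number of new runs. There are between $1$ and $k+1$ old runs. Each of them is a subpath of $\pi$ and is determined by its ordered pair of endpoints.

The {\it pattern} of $\pi'$ records whether the first and last runs are old or new, the old runs themselves, the lengths of the new runs, and the position of the red edge. Since $n+1\le\lambda$, there are at most $4\lambda^{3k+3}$ patterns. The pattern and the two ends of $\pi'$ determine the endpoints of every new run.

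Consider a new run with $j$ edges and given endpoints. If it is entirely blue, then one of its steps has length at least $\lambda^{H+(j-5)/d}$, and that step is determined by the others. The sum of the probabilities of all such runs is at most
\[
j\Lambda^{j-1}\beta\lambda^{-dH-j+5}\le\lambda^{6-H}.
\]
If the run contains the red edge, then the red step is determined by the others. As $n\le\xi-17$, the sum is at most $q\lambda^{n-1}=O(\lambda^{-18})$.

Suppose first that $k=1$ and the new run contains the red edge. Then at least one end of $\pi'$ lies on an old run and is fixed by the pattern. These paths contribute $O(\lambda^6\lambda^{11}\lambda^{-18})=o(1)$. In all other cases at least $k/2$ of the new runs are entirely blue. Their contribution is at most
\[
C\sum_{k\ge1}\lambda^{3k+3}\lambda^{22}\lambda^{(6-H)k/2}=o(1).
\]
This proves (\ref{overlap}), so $\bar\Delta\le2\mu$ for large $N$. By Janson's inequality and (\ref{mu}), the probability that no admissible path is present is at most $e^{-\mu/4}\le\exp(-\lambda^{1+\epsilon/2})$. \qed

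\section{Concluding remarks and open questions}

We have located the diameter within an additive constant for $s=d$ and within a factor $1+o(1)$ for $d<s<2d$. For $s=2d$ we have found the asymptotics of its exponent as $\beta\to\infty$.

Several questions remain. For $s=d$, Part 3 leaves up to four values when $\rho'\ne\rho$. When $\rho'=\rho$, it does not describe the transition between two consecutive values. For $d<s<2d$ the function $L$ is not explicit. By \cite{BK}, the ratio $L(u)/u^\Delta$ need not be constant. The size of the fluctuations of $D(N)$ is not addressed here. For $s=2d$ our result concerns only large $\beta$. The value of $\theta(\beta)$ at a fixed $\beta$ is still unknown, and we do not know whether $d\log4/\theta(\beta)-\log\beta$ really has order $\log\log\beta$.

\end{document}
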